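\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
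\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Modular Symbol Obstructions\\ to Positive Scalar Curvature Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that modular symbols obstruct positive scalar curvature bordisms between $3$-dimensional lens spaces in the presence of any fixed lower bound on the Ricci curvature. No spin condition is needed. The resulting bordism group of lens spaces with fundamental group $\Z/p$ has rank $p^2/24+O(p)$, whereas the Dirac operator provides fewer than $p$ invariants, and only for spin bordisms. We also obtain restrictions on the fixed point data of large cyclic isometry groups of $4$-manifolds.
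\end{abstract}

\section{Introduction}

Botvinnik and Gilkey \cite{BG} used eta invariants of twisted Dirac operators to find elements of infinite order in the spin bordism groups of positive scalar curvature metrics with finite fundamental group; see \cite{PSZ} for bordisms of dimension $4$. A basic question, which goes back to Stolz \cite{St}, is how much of these groups index theory can see. For oriented bordisms with finite fundamental group no invariant of infinite order seems to be known.

Minimal hypersurfaces do not need spin structures, but they need integral cohomology classes or large distances, and finite groups supply neither. For the same reason the recent bound on Urysohn width \cite{OA} does not by itself restrict manifolds with finite fundamental group. Gromov and Hanke \cite{GH} showed that $1$-dimensional torsion classes can be added to a Schoen--Yau descent, provided that there are at most three of them, and they asked how much further such torsion obstructions reach.

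In this paper we find an obstruction which comes from a single torsion class of large prime order $p$. Let $L(a,b)$ be the round lens space with rotation numbers $a,b\in\F_p^\times$. The projective plane gives a positive scalar curvature bordism over $\sB\Z/p$ from $L(a,b)$ to $L(a,a+b)\sqcup L(a+b,b)$. This is Manin's three-term relation for modular symbols \cite{Ma}. Our main result, Theorem~\ref{thm:main}, says that \emph{under any fixed lower Ricci bound there are almost no other relations}. More precisely, for bordisms with $\Sc\ge1/\kappa$ and $\Ric\ge-\kappa$, the modular symbol is a bordism invariant, up to symbols whose entries satisfy a linear relation with coefficients bounded in terms of $\kappa$. For each sufficiently large $\kappa$, the lens spaces therefore generate a bordism group of rank
\[
 \frac{p^2}{24}+O(p),
\]
see Theorem~\ref{thm:rank}. To leading order this is the dimension of the space of cusp forms of weight~$2$ for $\Gamma_1(p)$. Corollary~\ref{cor:index} gives examples in which all twisted Dirac indices vanish and the new obstruction does not.

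The appearance of modular symbols as invariants of fixed point data is due to Kontsevich, Pestun and Tschinkel \cite{KPT}, in equivariant birational geometry. For definite $4$-manifolds, gauge theory imposes related restrictions \cite{HL}. As far as we know, no connection with curvature has been observed before. Our proof finds approximate orbits of a $2$-torus in the covering of the bordism, whose topology is not bounded in any way. These orbits form a $2$-chain in the modular curve. Positive scalar curvature prevents this chain from ending in the region where the orbits are large.

Every positive scalar curvature bordism satisfies our hypotheses for some $\kappa$, and the Ricci bound alone is no obstruction, see Remark~\ref{rem:both}. However, we have not been able to make the conclusion independent of $\kappa$. Thus we do not settle the unrestricted problem, which is stated as Conjecture~\ref{conj}, nor the toral conjecture of \cite{GH}.

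\section{Lens spaces and modular symbols}

Let $p\ge5$ be a prime and $G=\Z/p$. For $a\in\F_p$ put $\chi_a(g)=e^{2\pi iag/p}$. A complex function $w$ on a $G$-space has \emph{weight} $a$ if $w(gx)=\chi_a(g)w(x)$. For $a,b\ne0$ let $L(a,b)$ be the quotient of the unit sphere $\SSS^3\subset\C^2$ by the action for which the coordinates have weights $a$ and $b$. It is an oriented Riemannian manifold over $\sB G$, and $L(b,a)\cong L(a,b)\cong-L(-a,b)$.

\begin{Definition}
Let $\kappa\ge1$. A \emph{$\kappa$-bordism} is a compact oriented Riemannian $4$-manifold over $\sB G$ whose metric is a product near the boundary and satisfies $\Sc\ge1/\kappa$ and $\Ric\ge-\kappa$. Let $\cL_p^\kappa$ be the abelian group generated by the $L(a,b)$, subject to the relations $\sum_sL(a_s,b_s)=0$ whenever $\bigsqcup_sL(a_s,b_s)$ is the boundary of a $\kappa$-bordism.
\end{Definition}

\begin{Remark}\label{rem:both}\quad
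\begin{enumerate}[(a)]\itemsep=0pt
\item The direct limit of the $\cL_p^\kappa$ for $\kappa\to\infty$ is the subgroup generated by these lens spaces in the oriented positive scalar curvature bordism group of $\sB G$.
\item If a union of lens spaces bounds over $\sB G$, then it bounds a manifold whose full curvature tensor is bounded by an absolute constant. Indeed, scale up any null-bordism with round product boundary and attach warped collars in which the radius slowly decreases to $1$. Since $\Omega_3^{\rm SO}(\sB G)$ is finite, the group $\cL_p^\kappa$ would be finite for large $\kappa$ without the condition on $\Sc$.
\end{enumerate}
\end{Remark}

We write $\Box_K=\Z^2\cap[-K,K]^2$.

\begin{Definition}
Let $\cM_p$ be the $\Q$-vector space with generators $[a,b]$, $a,b\in\F_p$, and relations
\begin{equation}\label{manin}
 [a,b]=[b,a]=-[-a,b],\qquad [a,b]=[a,a+b]+[a+b,b].
\end{equation}
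A pair $(a,b)$ is \emph{$K$-generic} if $ma+nb\ne0$ for all non-zero $(m,n)\in\Box_K$. Let $\cM_p(K)$ be the quotient of $\cM_p$ by the symbols of all pairs which are not $K$-generic.
\end{Definition}

Manin's presentation identifies $\cM_p$ with an eigenspace of complex conjugation on $H_1(X_1(p);\Q)$. Its dimension is the genus $(p-5)(p-7)/24$ of the modular curve $X_1(p)$, see \cite{Ma,KPT}. At most $(2K+1)^2p$ pairs fail to be $K$-generic. Hence
\begin{equation}\label{dim}
 \dim\cM_p(K)\ge\frac{(p-5)(p-7)}{24}-(2K+1)^2p.
\end{equation}

\begin{Example}\label{ex:cp2}
Apply the connected sum construction of \cite{GL}, in its equivariant form \cite{BB}, at the three fixed points of the standard $\TTT^2$-action on $\C P^2$. After scaling we obtain a $\TTT^2$-invariant metric of positive scalar curvature on the complement of three balls, which is a product with the unit sphere near each boundary component. It satisfies $\Sc\ge1/\kappa_0$ and $\Ric\ge-\kappa_0$ for an absolute constant $\kappa_0$. Let $G\subset\TTT^2$ act on the homogeneous coordinates with distinct weights $0$, $a$, $a+b$. The weights at the fixed points are $(a,a+b)$, $(-a,b)$ and $(-a-b,-b)$. Thus, for all $\kappa\ge\kappa_0$ and all $p$,
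\[
 L(a,b)=L(a,a+b)+L(a+b,b)\in\cL_p^\kappa\qquad\text{if }a,\ b,\ a+b\ne0 .
\]
\end{Example}

We need the usual extension of the symbol to pairs of lattice vectors which are not a basis.

\begin{Lemma}\label{lem:farey}
For each homomorphism $\iota\colon\Z^2\to\F_p$ there are unique elements $\{v,v'\}_\iota\in\cM_p$, defined for non-zero $v,v'\in\Z^2$ and depending only on the lines $\Q v$ and $\Q v'$, such that
\[
 \{v,v'\}_\iota+\{v',v''\}_\iota+\{v'',v\}_\iota=0
\]
and such that $\{v,v'\}_\iota=\det(v,v')\,[\iota v,\iota v']$ if $\det(v,v')=\pm1$. If $\iota=\iota'\circ A$ with $A\in{\rm GL}_2(\Z)$, then $\{Av,Av'\}_{\iota'}=\det A\cdot\{v,v'\}_\iota$.
\end{Lemma}

\begin{proof}
The Farey complex has the lines in $\Q^2$ as vertices, an edge for each basis of $\Z^2$, and a triangle for each triple $v$, $v'$, $v+v'$ obtained from a basis. By \eqref{manin}, the given formula defines a $1$-cocycle on this complex. Since the complex is connected and simply connected, we can define $\{v,v'\}_\iota$ by summing along any edge path. Uniqueness implies the last assertion.
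\end{proof}

\section{Local atorality of hypersurfaces}\label{sec:cut}

The next fact is a local form of the atorality of positive scalar curvature $3$-manifolds, compare \cite[Section~3]{GH}. It rests on Gromov's band inequality \cite{Gr18}, see also \cite[Proposition~4.1]{GH}. In dimension $4$ this says the following. If a compact oriented manifold with $\Sc\ge12$ maps with non-zero degree to $[-1,1]\times\TTT^3$, boundary to boundary, then the two parts of its boundary are at distance at most $\pi/2$.

\begin{Proposition}\label{prop:atoral}
Let $\Sigma$ be a closed oriented Riemannian $3$-manifold with a positive function $\phi$ such that
\begin{equation}\label{spectral}
 -2\Delta\phi+\Sc_\Sigma\,\phi\ge\tfrac12\phi .
\end{equation}
Let $Z\subset\Sigma$ be a closed oriented embedded surface, and let $u$ be a map from the $10$-neighborhood of $Z$ to $\TTT^2$. Then $u|_Z$ has degree zero.
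\end{Proposition}

\begin{proof}
Cut $\Sigma$ along $Z$ and glue infinitely many copies in a row. In this covering a lift of $Z$ separates, so it has a signed distance function. Let $\rho$ be a close smooth approximation of it with $|d\rho|\le1.1$ and with regular values $\pm5$. The band $B=\{|\rho|\le5\}$ is compact and $u$ is defined on it. By \eqref{spectral}, the metric $g_\Sigma+\phi^2d\vartheta^2$ on $B\times\SSS^1$ has $\Sc\ge\frac12$. The degree of $(\rho,u,\vartheta)$ is, up to sign, that of $u|_Z$. If it is non-zero, the band inequality bounds the width of $B$ by $\frac\pi2\sqrt{24}<8$. But the width is at least $9$.
\end{proof}

From here to the end of Section~\ref{sec:main}, $X$ is a complete connected oriented Riemannian $4$-manifold with $\Ric\ge-\kappa$, on which $G$ acts isometrically. We put
\[
 D(x)=\diam Gx=\max_{g\in G}d(x,gx),\qquad N(x,r)=\{y\mid d(y,Gx)<r\}.
\]
The function $D$ is invariant and $2$-Lipschitz. By the Bishop--Gromov inequality, for $0<r\le s\le s_0$ we have
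\begin{equation}\label{BG}
 \vol B(x,s)\le Cs^4,\qquad \vol B(x,s)\le C(s/r)^4\vol B(x,r),
\end{equation}
and an $r$-separated subset of $B(x,s)$ has at most $C(s/r)^4$ points. Here $C=C(\kappa,s_0)$.

\begin{Proposition}\label{prop:cut}
Assume $\Sc\ge1$. Let $A_-,A_+\subset X$ be non-empty closed invariant sets at distance at least $3000$. Suppose that the complement of $A_-\cup A_+$ is relatively compact and that $0<D\le R$ on it. Then there is a closed invariant domain $E$ with $A_-\subset{\rm int}(E)$ and $E\cap A_+=\varnothing$, whose boundary $\Sigma$ is a closed smooth hypersurface with the following properties.
\begin{enumerate}[\rm(a)]\itemsep=0pt
\item There is a positive function on $\Sigma$ satisfying \eqref{spectral}.
\item For $0<r\le R$, every $r$-separated subset of $\Sigma$ of diameter at most $4R$ has at most $C(\kappa,R)\,r^{-3}$ points. Distances are measured in $X$.
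\end{enumerate}
\end{Proposition}

\begin{proof}
Put $t_0=\min\{1,7/\sqrt{3\kappa}\}$. Choose smooth invariant functions $d_\pm$ with regular value $0$ such that $|\nabla d_\pm|\le2$ and
\[
 \dist(\cdot,A_\pm)-t_0/2\le d_\pm\le\dist(\cdot,A_\pm)-t_0/8 .
\]
Choose a smooth non-increasing function $\psi$ on $(0,\infty)$ with $\psi(t)=10/t$ for $t\le100$, $\psi(t)=0$ for $t\ge1000$, and $4|\psi'|\le\psi^2+\frac12$. On $V=\{d_->0,\ d_+>0\}$ the function $h=\psi(d_-)-\psi(d_+)$ satisfies $2|\nabla h|\le h^2+\frac12$.

We minimize the $\mu$-bubble functional $\area(\partial E)-\int_Eh$, renormalized by a reference domain, in the band $V/G$. Since $h$ tends to $+\infty$ and $-\infty$ at the two sides, there is a minimizer whose boundary is smooth and compact and lies in the interior \cite{Gr23,CL}. Let $E$ be its preimage together with $\{d_-\le0\}$. The mean curvature of $\Sigma$ for the outer normal is $H=h$. The second variation formula and the Gauss equation give, for invariant $\varphi$,
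\[
 \int_\Sigma 2|\nabla\varphi|^2+\Sc_\Sigma\,\varphi^2\ge\int_\Sigma\big(\Sc+h^2-2|\nabla h|\big)\varphi^2\ge\frac12\int_\Sigma\varphi^2 .
\]
The first eigenfunctions on the components of $\Sigma/G$ yield (a).

Let $y\in\Sigma$ be a point nearest to $A_-$, at distance $t$. A shortest segment from $A_-$ to $y$ lies in $E$, so mean curvature comparison gives $H(y)\le3/t+\sqrt{3\kappa}$. If $t\le1$, then $h(y)\ge10/t$. Hence $t\ge t_0$. The same argument applies to $A_+$. It follows that $|h|\le40/t_0$ on the $t_0/4$-neighborhood of $\Sigma$.

For $x\in\Sigma$ we compare $E$ with $E\cup N(x,s)$, where $s\in[t_0/8,t_0/4]$ is chosen by the coarea formula. Since $N(x,s)\subset B(x,R+1)$, this gives
\[
 \area\big(\Sigma\cap B(x,t_0/8)\big)\le C\vol B(x,1).
\]
As $|H|$ is bounded, the Jacobian of the normal exponential map of $\Sigma$ is bounded above along minimizing normal segments of length at most $1$ \cite{HK}. For $r\le t_0/32$, the $r$-neighborhood of $\Sigma\cap B(x,t_0/16)$ therefore has volume at most $Cr\vol B(x,1)$. Each ball of radius $r/2$ centered in this set has volume at least $C^{-1}r^4\vol B(x,1)$. This proves (b), because a subset of $\Sigma$ of diameter at most $4R$ is covered by boundedly many balls $B(x,t_0/16)$ with $x\in\Sigma$.
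\end{proof}

\section{Weights and lattices}\label{sec:lattice}

This section uses only the Ricci bound. First we show that near each non-trivial orbit there is a function of non-zero weight without zeros. Its argument lifts a multiple of the torsion class of the covering to an integral class. The proof is a standard Fourier argument, compare \cite{GR}.

\begin{Lemma}\label{lem:weight}
There are $k_0\ge100$ and $C$, depending only on $\kappa$, with the following property. If $0<\ell\le1000$ and $D(x)\ge k_0\ell$, then there is a smooth function $w\colon X\to\C$ of non-zero weight with $|dw|\le C/\ell$ and with $|w|\ge1$ on $N(x,\ell)$.
\end{Lemma}

\begin{proof}
Let $S_r=\{g\in G\mid d(x,gx)\le r\}$, so that $S_r+S_{r'}\subset S_{r+r'}$. By \eqref{BG}, the set $S_{16\ell}$ is covered by at most $n=n(\kappa)$ translates of $S_\ell$. Put $S=S_{8\ell}$. Since $G$ is abelian, the $j$-fold sumset satisfies $|jS|\le j^n|S|$. So for $\eta=(8n)^{-2}$ there is $1\le j\le j_0(n)$ with $|(j+1)S|\le(1+\eta)|jS|$. Put $A=jS$. Then $|A\,\triangle\,(A+s)|\le2\eta|A|$ for all $s\in S$. If $k_0>16j_0$, then $A+A\ne G$, and hence $|A|\le p/2$.

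Let $\pi_a$ be the probability distribution on $\F_p$ proportional to $|\widehat{1_A}(a)|^2$. By Plancherel's formula,
\[
 \pi_0=|A|/p\le\tfrac12,\qquad \sum_a\pi_a|1-\chi_a(s)|^2\le2\eta\quad\text{for }s\in S .
\]
Thus, for some $a\ne0$, the mean of $|1-\chi_a|^2$ over $S$ is at most $4\eta$. For $s\in S_{4\ell}$ we average the inequality $|1-\chi_a(s)|\le|1-\chi_a(s+t)|+|1-\chi_a(t)|$ over $t\in S_{4\ell}$. Since $|S|\le n|S_{4\ell}|$, we obtain $|1-\chi_a(s)|\le4n\sqrt\eta=\frac12$.

Let $f\colon X\to[0,1]$ be smooth, equal to $1$ on $B(x,2\ell)$ and supported in $B(x,3\ell)$, with $|df|\le2/\ell$. The function
\[
 w(y)=\frac2{|S_\ell|}\sum_{g\in G}\overline{\chi_a(g)}\,f(gy)
\]
has weight $a$. For $y\in B(x,\ell)$ we have $f(gy)=1$ if $g\in S_\ell$ and $f(gy)=0$ if $g\notin S_{4\ell}$. Hence $\re w(y)\ge1$. At any point of $X$ at most $|S_{6\ell}|\le n|S_\ell|$ terms contribute to $dw$, so $|dw|\le4n/\ell$.
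\end{proof}

\begin{Definition}
Let $D(x)>0$ and $\Lambda\ge2$.
\begin{enumerate}[(a)]\itemsep=0pt
\item Let $\cA(x,\Lambda)\subset\F_p$ be the set of weights of $\Lambda/D(x)$-Lipschitz functions $w\colon X\to\C$ such that $|w|\ge1$ at some point of $\bar B(x,\Lambda D(x))$.
\item A pair $(a_1,a_2)$ is \emph{$\Lambda$-essential at $x$} if there are $\Lambda/D(x)$-Lipschitz maps $w_1,w_2\colon X\to\C$ and $F\colon X\to\R^2$, where $w_i$ has weight $a_i$ and $F$ is invariant, such that the image of $\bar B(x,2D(x))\cap\{|w_1|\ge1,\ |w_2|\ge1\}$ under
\[
 \Psi=\big(w_1/|w_1|,\ w_2/|w_2|,\ F\big)
\]
contains $\TTT^2\times[-1,1]^2$.
\end{enumerate}
\end{Definition}

The set $\cA(x,\Lambda)$ depends only on the orbit of $x$. Moreover,
\begin{equation}\label{neighbor}
 \cA(x,\Lambda)\subset\cA(x',4\Lambda)\qquad\text{if }\ d(Gx,Gx')\le D(x)/4 .
\end{equation}

The next proposition says that near a generic essential pair the weights form a lattice of rank $2$. We use the following theorem of Pan and Rong \cite{PR}, which is a uniform version of a result of Cheeger and Colding \cite{CC}.

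\begin{Proposition}[no small subgroups \cite{PR}]\label{prop:nss}
For all $\kappa',v>0$ there is $\varepsilon>0$ with the following property. Let $(Y,y)$ be a pointed Gromov--Hausdorff limit of complete $4$-manifolds with $\Ric\ge-\kappa'$ whose unit balls at the base points have volume at least $v$. Then for each non-trivial group $H$ of isometries of $Y$ and each $r\in(0,1]$, some element of $H$ moves some point of $B(y,r)$ by at least $\varepsilon r$.
\end{Proposition}

\begin{Proposition}\label{prop:lattice}
For all $\kappa$, $R$ and $\Lambda_0\ge2$ there are $\Lambda\ge\Lambda_0$ and $Q\ge1$ with the following property. Suppose that $0<D(x)\le R$ and that some $Q$-generic pair is $\Lambda_0$-essential at $x$. Then there is a homomorphism $\iota\colon\Z^2\to\F_p$ such that
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $\cA(x,4\Lambda)\subset\iota(\Box_Q)$,
\item the vectors $v\in\Box_Q$ with $\iota v\in\cA(x,\Lambda)$ generate $\Z^2$.
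\end{enumerate}
\end{Proposition}

\begin{proof}
We rescale so that $D(x)=1$ and $\Ric\ge-\kappa R^2$. The Lipschitz map $\Psi$ gives a lower bound for $\vol B(x,2)$, and hence for the volumes of all unit balls centered in $B(x,10)$. Let $\varepsilon<1$ be the constant of Proposition~\ref{prop:nss} for these bounds.

We first choose $\Lambda$. Suppose that $h\in G$ moves a point $z\in B(x,1)$ by at least $\varepsilon/2$. Let $f\colon X\to[0,1]$ be $20/\varepsilon$-Lipschitz, equal to $1$ on $B(z,\varepsilon/20)$ and equal to $0$ outside $B(z,\varepsilon/10)$. Put
\[
 w_a(y)=\frac1p\sum_{g\in G}\overline{\chi_a(g)}\,f(gy),\qquad\alpha=w_0(z).
\]
The orbit of $z$ has diameter at most $3$, so \eqref{BG} bounds $\alpha$ from below. The numbers $w_a(z)$ are the Fourier coefficients of $\varphi(g)=f(gz)$. With $\check\varphi(g)=\varphi(-g)$, the convolution $\varphi*\check\varphi*\varphi*\check\varphi$ vanishes at $h$. Therefore
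\[
 \sum_a|w_a(z)|^4\re\chi_a(h)=0,\qquad\sum_a|w_a(z)|^2\le\alpha .
\]
The term $a=0$ of the first sum is $\alpha^4$. Hence there is $a$ with $\re\chi_a(h)<0$ and $|w_a(z)|^2\ge\alpha^3$. So we can fix $\Lambda\ge\Lambda_0$, depending only on $\kappa$, $R$ and $\Lambda_0$, such that
\begin{equation}\label{detect}
 \text{for each such $h$ there is $a\in\cA(x,\Lambda)$ with $\re\chi_a(h)<0$.}
\end{equation}

Suppose that no $Q$ works for this $\Lambda$, and let $(X_\nu,x_\nu,G_\nu)$ be a counterexample for $Q=\nu$. Then $p_\nu>\nu$. Along a non-principal ultrafilter we pass to the equivariant Gromov--Hausdorff limit $(Y,y,T)$, see \cite{FY}. The group $T$ of limits of elements $g_\nu\in G_\nu$ is a closed abelian group of isometries with a bounded orbit, so it is compact.

We say that $a_\nu\in\F_{p_\nu}$ \emph{converges} to a character $\xi\in\widehat T$ if $\chi_{a_\nu}(g_\nu)\to\xi(g)$ whenever $g_\nu\to g$. If $\xi$ is trivial, then $a_\nu=0$ for almost all $\nu$, because each non-trivial character takes a value with negative real part. Hence the limits form a subgroup of $\widehat T$ which embeds in the torsion-free ultraproduct of the groups $\F_{p_\nu}$.

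Every sequence $a_\nu\in\cA(x_\nu,4\Lambda)$ converges. Indeed, for suitable $z_\nu\in\bar B(x_\nu,4\Lambda)$ we have
\[
 |\chi_{a_\nu}(g)-1|\le4\Lambda\,d(z_\nu,gz_\nu)\qquad\text{for all }g\in G_\nu .
\]
This inequality also shows that the resulting characters of $T$ are equicontinuous, so there are only finitely many of them. By Proposition~\ref{prop:nss} and \eqref{detect}, the limits of sequences in $\cA(x_\nu,\Lambda)$ have trivial common kernel. By Pontryagin duality they generate $\widehat T$. Thus every character of $T$ is a limit, $\widehat T$ is finitely generated and torsion-free, and $T$ is a torus.

The essential pairs converge to characters $\xi_1$, $\xi_2$. These are linearly independent by genericity, so $\dim T\ge2$. Suppose that $\dim T\ge3$, and choose a circle $S\subset\ker\xi_1\cap\ker\xi_2$. The functions $w_1$, $w_2$ have mean zero on orbits and $F$ vanishes at a point of $\bar B(x_\nu,2)$, so these maps converge. We obtain an $S$-invariant Lipschitz map $\Psi$ on $\{|w_1|\ge1,\ |w_2|\ge1\}\subset Y$. The image of the part $Y'$ of this set which lies in $\bar B(y,2)$ still contains $\TTT^2\times[-1,1]^2$.

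The space $Y$ is Ahlfors $4$-regular on bounded sets. By Proposition~\ref{prop:nss}, each ball $B(z,r)$ with $z\in Y'$ and $r\le1$ contains a point at distance at least $\varepsilon r/2$ from the fixed set $Y^S$. So $Y'\cap Y^S$ has no density points, and its image under $\Psi$ is a null set. For $\eta>0$ let $Y'_\eta$ be the set of points of $Y'$ whose $S$-orbit has diameter at least $\eta$. Such an orbit is connected, so it contains at least $\eta/r$ points which are $r$-separated. Hence $Y'_\eta$ is covered by the $r$-neighborhoods of $O(r^{-3})$ of these orbits as $r\to0$, and $\Psi(Y'_\eta)$ is a null set as well. This is a contradiction, and so $\widehat T\cong\Z^2$.

Choose two sequences converging to a basis of $\widehat T$. They define homomorphisms $\iota_\nu\colon\Z^2\to\F_{p_\nu}$ such that $a_\nu=\iota_\nu(v)$ for almost all $\nu$ whenever $a_\nu$ converges to $v$. Since every sequence in $\cA(x_\nu,4\Lambda)$ converges, (i) holds for almost all $\nu$. Since finitely many limits of sequences in $\cA(x_\nu,\Lambda)$ generate $\widehat T$, so does (ii). This contradicts the choice of the $X_\nu$.
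\end{proof}

\section{Modular obstructions in dimension four}\label{sec:main}

At an isolated fixed point, $G$ acts on the oriented tangent space $\C^2$ with weights $(a,b)$, and the symbol $[a,b]$ is well defined. A \emph{round end} with weights $(a,b)$ is an invariant Riemannian product $\SSS^3(r)\times[0,\infty)\subset X$ on whose first factor $G$ acts linearly with non-zero weights $a$ and $b$. The sphere is oriented as the boundary of the complement of the end.

\begin{Theorem}\label{thm:main}
For each $\kappa\ge1$ there is $K=K(\kappa)$ with the following property. Let $X$ be a complete connected oriented Riemannian $4$-manifold with
\[
 \Sc\ge1\qquad\text{and}\qquad\Ric\ge-\kappa .
\]
Let $\Z/p$ act isometrically on $X$ with finitely many fixed points. Suppose that $X$ is the union of a compact set and finitely many, possibly zero, disjoint round ends. Then
\[
 \sum_{\text{\rm ends}}[a,b]=\sum_{\text{\rm fixed points}}[a,b]\qquad\text{in }\cM_p(K).
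\]
\end{Theorem}

\begin{proof}
All constants in this proof depend only on $\kappa$. Put $\ell=D/k_0$, with $k_0$ as in Lemma~\ref{lem:weight}, and $R=200k_0$. The function $\ell$ is $\frac1{50}$-Lipschitz. The round ends have radius at most $\sqrt6$, so $\ell<1$ on them.

Let $A_-=\{\ell\le100\}$ and $A_+=\{\ell\ge200\}$. If $A_-$ is empty, there is nothing to prove. If $A_+$ is empty, put $E=X$ and $\Sigma=\varnothing$. Otherwise let $E$ and $\Sigma$ be given by Proposition~\ref{prop:cut}. Put $E^0=E\setminus X^G$.

\medskip\noindent\emph{Step 1. A cover labelled by weights.}
On each end of $E^0$ we use coordinates $(z,t)$ with $z=(z_1,z_2)\in\SSS^3$, where $z_1$, $z_2$ have the weights $a$, $b$ of the end. On a round end of radius $r$, the function $rt$ is arc length along the axis. Near a fixed point, $re^{-t}z$ are normal coordinates, with $r$ small. We place $\{t=0\}$ so far out that the balls near it which occur below lie in these charts, and that the metric there is $2$-bi-Lipschitz to the cylindrical or Euclidean one. This is possible because their radii are bounded multiples of $r$, with bounds that do not depend on this choice. For $|t|\le3$ the function $D$ is comparable to $r$.

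Let $E^1$ be the compact set obtained from $E^0$ by removing the sets $\{t>1\}$. Choose a maximal family of points $x_i\in E^1$ such that $d(Gx_i,Gx_j)\ge\frac1{10}\min\{\ell_i,\ell_j\}$ for $i\ne j$, where $\ell_i=\ell(x_i)$. The sets $N(x_i,\ell_i/10)$ cover $E^1$. Choose smooth invariant functions $f_i\colon X\to[0,1]$, equal to $1$ on $N(x_i,\ell_i/10)$ and supported in $N(x_i,\ell_i/2)$, with $|df_i|\le3/\ell_i$. Lemma~\ref{lem:weight} gives functions $w_i$ of weights $a_i\ne0$ with $|w_i|\ge1$ on $N(x_i,\ell_i)$. We call these indices \emph{ordinary}.

For each end of $E^0$ we add an \emph{end pair} of indices. Their weights are $a$ and $b$, and their functions are
\[
 f=\eta(t)\,\beta\big(|z_m|^2\big),\qquad w=2z_m,\qquad m=1,2 .
\]
Here $\eta$ and $\beta$ are fixed smooth functions with values in $[0,1]$. We require $\eta=0$ for $t\le0$ and $\eta=1$ for $t\ge1$. We require $\beta=0$ on $[0,\frac14]$, $\beta=1$ on $[\frac12,1]$, and $\beta'>0$ in between.

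The index set is finite, and the following properties hold.
\begin{enumerate}[(a)]\itemsep=0pt
\item At each point of $E^0$ some $f_i$ equals $1$. On $\supp f_i$ we have $|w_i|\ge1$.
\item Each $\supp f_i$ meets at most $C$ of the other supports, by \eqref{BG}.
\item If $k$ is ordinary, then $\supp f_k\subset B(x_k,2D(x_k))$. If $\supp f_i$ meets $\supp f_k$, then on $\supp f_k$ the functions $f_i$ and $w_i$ agree with $C/D(x_k)$-Lipschitz functions on $X$ of weights $0$ and $a_i$. For an end pair this is seen by cutting off in $t$.
\end{enumerate}
Among three indices whose supports have a common point, at least one is ordinary. Put $u_i=w_i/|w_i|$ and $\theta_i=\frac1{2\pi}\,d\arg u_i$.

\medskip\noindent\emph{Step 2. General position with a uniform margin.}
We claim that there are constants $\delta\in(0,\frac1{10})$ and $K_0$, and numbers $c_i\in[0,\frac1{10}]$, such that the functions $F_i=f_i+c_i$ have the following property.
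\begin{enumerate}[$(*)$]
\item[$(*)$] Let $I$ be a set of indices, two of which have a $K_0$-generic pair of weights. Let $y\in E^0$ satisfy $f_i(y)\ge\frac12$ and $|F_i(y)-F_j(y)|\le\delta$ for all $i,j\in I$. Then $|I|\le3$, and $|I|\le2$ if $y\in\Sigma$.
\end{enumerate}

For given $\delta$, choose $K_0$ so large that the image of $(\chi_a,\chi_b)\colon G\to\TTT^2$ is $\delta$-dense for all $K_0$-generic pairs. This is possible since all non-constant characters of $\TTT^2$ with frequency in $\Box_{K_0}$ have mean zero on this image. In this step, $C$ does not depend on $\delta$.

Let $I$ be as in $(*)$ with $|I|\in\{3,4\}$, and suppose that $P=\{y\in E^0\mid f_i(y)\ge\frac12\text{ for }i\in I\}$ is non-empty. Let $k\in I$ be ordinary, and measure distances in units of $D(x_k)$. By (a), (c) and the choice of $K_0$, each orbit in $P$ contains at least $C^{-1}\delta^{-2}$ points which are $\delta$-separated. By \eqref{BG}, the set $P$ is therefore covered by the $\delta$-neighborhoods of at most $C\delta^{-2}$ orbits. By Proposition~\ref{prop:cut}(b), $C\delta^{-1}$ orbits suffice for $P\cap\Sigma$. On the part of $P$ in one such neighborhood, each $f_i$ with $i\in I$ varies by at most $C\delta$.

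Choose the $c_i$ independently and uniformly at random. If $|I|=4$, then $(*)$ fails for $I$ with probability at most $C\delta^{-2}\cdot\delta^3$. If $|I|=3$, it fails with probability at most $C\delta^{-1}\cdot\delta^2$. By (b), each of these events shares a variable with only boundedly many others. So for a sufficiently small constant $\delta$, the Lov\'asz local lemma \cite{EL} shows that with positive probability none of them occurs. This proves the claim, and we now fix $\delta$ and $K_0$. By Sard's theorem we may also assume that $0$ is a regular value of all the maps $F_i-F_j$, $(F_i-F_j)|_\Sigma$ and $(F_i-F_k,F_j-F_k)$ with distinct indices.

\medskip\noindent\emph{Step 3. Degrees.}
For a set $I$ of indices let
\[
 \Omega_I=\big\{y\in E^0\ \big|\ F_i(y)=\max\nolimits_jF_j(y)\text{ for all }i\in I\big\}.
\]
By (a) we have $f_i\ge\frac9{10}$ on $\Omega_I$ for $i\in I$. Suppose that $(a_i,a_j)$ is $K_0$-generic. By $(*)$, the set $\Omega_{ij}$ is a $3$-manifold with boundary. Its boundary is the disjoint union of the closed surfaces $\Omega_{ijk}$ and $\Omega_{ij}\cap\Sigma$. We orient $\Omega_{ij}$ as part of the boundary of $\{F_i\ge F_j\}$, and $\Omega_{ijk}$ as part of the boundary of $\Omega_{ij}$. These orientations are alternating in the indices. For each ordering of a triple which contains a $K_0$-generic pair, put
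\[
 d_{ijk}=\int_{\Omega_{ijk}}\theta_i\wedge\theta_j\in\Z .
\]
Then $d_{ijk}=d_{jik}$. We need three facts about these integers.

First, if $(a_i,a_j)$ is $K_0$-generic, then
\begin{equation}\label{stokes}
 \sum_kd_{ijk}=\epsilon_{ij}.
\end{equation}
Here $\epsilon_{ij}=0$ unless $\{i,j\}$ is an end pair. For end pairs $\epsilon_{ij}=\pm1$, with one sign for all round ends and the opposite sign for all fixed points. To see this, apply Stokes' theorem to $\theta_i\wedge\theta_j$ on $\Omega_{ij}$. This manifold is compact unless $\{i,j\}$ is an end pair. In that case its part in $\{t\ge2\}$ is the product of $[2,\infty)$ and a single torus $\{|z_1|={\rm const}\}$, on which $(u_i,u_j)$ is a diffeomorphism. If $\Omega_{ij}$ meets $\Sigma$, then $i$ and $j$ are ordinary and $\ell_i,\ell_j\ge99$. So $u_i$ and $u_j$ are defined on the $10$-neighborhood of $\Omega_{ij}\cap\Sigma$, and this surface contributes zero by Proposition~\ref{prop:atoral}.

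Second,
\begin{equation}\label{arith}
 d_{jki}\,a_i+d_{kij}\,a_j+d_{ijk}\,a_k=0\in\F_p .
\end{equation}
Indeed, $G$ acts freely on $Z=\Omega_{ijk}$. Let $\alpha\in H^1(Z/G;\Z)$ lift the class of this covering, and lift the weights to integers. For $m\in\{i,j,k\}$ the form $\theta_m$ descends to $Z/G$, where its class is $\frac{a_m}p\alpha+\gamma_m$ with $\gamma_m$ integral. With $b_m=\langle\alpha\cup\gamma_m,[Z/G]\rangle$ we get $d_{ijk}\equiv a_ib_j-a_jb_i$ modulo $p$, and similarly after cyclic permutation. This implies \eqref{arith}.

Third, there are constants $C_1$ and $\Lambda_0$ such that
\begin{equation}\label{bounded}
 |d_{ijk}|\le C_1,
\end{equation}
and such that the following holds if $d_{ijk}\ne0$. The pair $(a_i,a_j)$ is $\Lambda_0$-essential at the center $x$ of any ordinary member of the triple, and $a_i,a_j,a_k\in\cA(x,\Lambda_0)$. To prove this, consider the compact set
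\[
 O=\big\{y\in E^0\ \big|\ |F_i-F_k|\le\delta/2,\ \ |F_j-F_k|\le\delta/2,\ \ F_l\le F_k\text{ for }l\notin\{i,j,k\}\big\}.
\]
On $O$ we have $f_i,f_j,f_k\ge\frac45$. By $(*)$, the set $O$ is disjoint from $\Sigma$ and the inequalities $F_l\le F_k$ are strict on it. Hence the map $(u_i,u_j,F_i-F_k,F_j-F_k)$ on $O$ has a well-defined degree over $\TTT^2\times(-\delta/2,\delta/2)^2$, and this degree is $\pm d_{ijk}$. By (c) and \eqref{BG}, its Jacobian is at most $CD(x)^{-4}$ and $\vol O\le CD(x)^4$. This gives \eqref{bounded}. If the degree is non-zero, the image contains $\TTT^2\times[-\delta/4,\delta/4]^2$, and the remaining assertions follow from (c).

\medskip\noindent\emph{Step 4. Summation of the Manin relations.}
Let $\Lambda$ and $Q$ be given by Proposition~\ref{prop:lattice} for $\kappa$, $R$ and $\Lambda_0$. Let $M$ be a constant larger than the three bounds marked $(\dagger)$ below, and put $K_1=\max\{K_0,2MQ\}$. Call a pair of indices \emph{generic} if its weights are $K_1$-generic. Call a triple $\sigma$ \emph{essential} if it can be ordered as $(i,j,k)$ with $\{i,j\}$ generic and $d_{ijk}\ne0$.

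For each essential $\sigma$, fix the center $x_\sigma$ of an ordinary member. Fix also a homomorphism $\iota=\iota_\sigma$ as in Proposition~\ref{prop:lattice} at $x_\sigma$, and vectors $v_m\in\Box_Q$ with $\iota v_m=a_m$ for $m\in\sigma$. These vectors are non-zero, and $v_i$, $v_j$ are linearly independent by genericity. Furthermore,
\begin{equation}\label{inj}
 \ker\iota\cap\Box_M=\{0\}.
\end{equation}
Indeed, for $v\in\Box_M$ we can write $\det(v_i,v_j)\,v=mv_i+nv_j$ with $|m|,|n|\le2MQ$, and $\iota v=0$ forces $m=n=0$.

By \eqref{arith} and \eqref{bounded}, the vector $d_{jki}v_i+d_{kij}v_j+d_{ijk}v_k$ lies in $\ker\iota$, and its entries are bounded by $3C_1Q$ $(\dagger)$. So it vanishes. Hence there is $\mu\in\Q^\times$ with
\[
 (d_{ijk},\ d_{jki},\ d_{kij})=\mu\,\big(\det(v_i,v_j),\ \det(v_j,v_k),\ \det(v_k,v_i)\big).
\]
For a pair $e=\{m,n\}\subset\sigma=\{m,n,l\}$ write $d(e,\sigma)=d_{mnl}$. If $d(e,\sigma)\ne0$, put
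\[
 s(e,\sigma)=\frac{\{v_m,v_n\}_\iota}{\det(v_m,v_n)}\in\cM_p .
\]
If $d(e,\sigma)=0$, then $v_m$ and $v_n$ are parallel and $\{v_m,v_n\}_\iota=0$. Lemma~\ref{lem:farey} now gives
\begin{equation}\label{triangle}
 \sum_{e\subset\sigma,\ d(e,\sigma)\ne0}d(e,\sigma)\,s(e,\sigma)=0 .
\end{equation}
We will sum this over all essential $\sigma$. There are three kinds of pairs $e=\{m,n\}$ in the sum.

\smallskip
\emph{If $e$ is not generic, then $s(e,\sigma)=0$ in $\cM_p(K)$ for a suitable constant $K\ge K_1$.} In this case $\ker\iota$ contains a non-zero vector $v\in\Box_{2K_1Q}$. There is $Q'$ such that any two lines spanned by vectors of $\Box_Q$ are joined in the Farey complex by a path whose vertices have primitive vectors in $\Box_{Q'}$. In each basis $(v',v'')$ along this path, the coordinates of $v$ are bounded by $K:=4K_1QQ'$. So $(\iota v',\iota v'')$ is not $K$-generic, and $\{v_m,v_n\}_\iota$ vanishes in $\cM_p(K)$.

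\smallskip
\emph{If $e$ is generic and contains an ordinary index, then $s(e,\sigma)$ does not depend on $\sigma$.} Let $\sigma'\supset e$ be another essential triple, with data $\iota'$, $v'_m$, $v'_n$. Define $A\in{\rm GL}_2(\Q)$ by $Av_m=v'_m$ and $Av_n=v'_n$. The orbits of $x_\sigma$ and $x_{\sigma'}$ are at distance at most $4\ell(x_\sigma)$, so \eqref{neighbor} applies in both directions. Let $v$ be one of the generators in Proposition~\ref{prop:lattice}(ii) for $\iota$. By \eqref{neighbor} and part (i) for $\iota'$, we have $\iota v=\iota'v'$ for some $v'\in\Box_Q$. Write $qv=q_mv_m+q_nv_n$, where $q=\det(v_m,v_n)$ and $|q|,|q_m|,|q_n|\le2Q^2$. Then $qv'-q_mv'_m-q_nv'_n$ lies in $\ker\iota'$, and its entries are bounded by $6Q^3$ $(\dagger)$. By \eqref{inj} it vanishes, which means $Av=v'$. Hence $A$ is integral and $\iota=\iota'\circ A$. By symmetry $A\in{\rm GL}_2(\Z)$, and the assertion follows from Lemma~\ref{lem:farey}.

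\smallskip
\emph{If $e$ is a generic end pair with weights $(a,b)$, then $s(e,\sigma)=[a,b]$.} Let $v$ be one of the generators in Proposition~\ref{prop:lattice}(ii). Let $w$ be a $\Lambda/D(x_\sigma)$-Lipschitz function of weight $\iota v$ with $|w(y)|\ge1$ at some $y\in\bar B(x_\sigma,\Lambda D(x_\sigma))$. This ball lies in the chart of the end, where $G$ acts through the standard action of $\TTT^2$. The function $\zeta\mapsto w(\zeta y)$ on $\TTT^2$ is $C\Lambda^2$-Lipschitz, and its supremum norm is at least $1$. By approximation with Fej\'er means, it has a non-zero Fourier coefficient at a frequency $(q_m,q_n)\in\Box_{C_2}$, where $C_2$ is a constant. Equivariance gives $\iota v=q_ma+q_nb$. So $v-q_mv_m-q_nv_n$ lies in $\ker\iota$, and its entries are bounded by $(2C_2+1)Q$ $(\dagger)$. It vanishes by \eqref{inj}. Thus $v_m$, $v_n$ is a basis of $\Z^2$, and $s(e,\sigma)=[a,b]$.

\smallskip
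For generic $e$, every triple $\sigma$ with $d(e,\sigma)\ne0$ is essential. Summing \eqref{triangle} and using \eqref{stokes}, we obtain $\sum_e\epsilon_e[a_e,b_e]=0$ in $\cM_p(K)$, where $e$ runs over the generic end pairs. The symbols of the other end pairs vanish in $\cM_p(K)$. This proves the theorem.
\end{proof}

\begin{Remark}\label{rem:ricci}
For closed $X$, the scalar curvature bound was used only to construct $\Sigma$, which is empty if $\diam X\le1$. So the fixed point symbols also sum to zero in $\cM_p(K)$ whenever $\Ric\cdot(\diam X)^2\ge-\kappa$. In particular, this holds with an absolute constant $K$ for all closed oriented $4$-manifolds of non-negative Ricci curvature.
\end{Remark}

\section{Bordism relations among lens spaces}

We can now determine the rank of $\cL_p^\kappa$ to leading order.

\begin{Theorem}\label{thm:rank}
For each $\kappa\ge1$ there is $K$ such that, for all primes $p\ge5$, the assignment $L(a,b)\mapsto[a,b]$ defines a surjection $\cL_p^\kappa\otimes\Q\to\cM_p(K)$. If $\kappa\ge\kappa_0$, then
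\[
 \frac{(p-5)(p-7)}{24}-(2K+1)^2p\ \le\ \rank\cL_p^\kappa\ \le\ \frac{p^2+23}{24}.
\]
\end{Theorem}

\begin{proof}
Let $W$ be a connected $\kappa$-bordism whose boundary is a non-empty union of lens spaces $L(a_s,b_s)$. Attach half-cylinders, pass to the $G$-covering and multiply the metric tensor by $1/\kappa$. The result is connected and satisfies $\Sc\ge1$ and $\Ric\ge-\kappa^2$. By Theorem~\ref{thm:main}, we have $\sum_s[a_s,b_s]=0$ in $\cM_p(K)$ with $K=K(\kappa^2)$. This gives the surjection, and \eqref{dim} gives the lower bound.

Let $\kappa\ge\kappa_0$. By Example~\ref{ex:cp2}, all relations \eqref{manin} hold in the quotient of $\cL_p^\kappa\otimes\Q$ by the $(p-1)/2$ elements $L(a,a)$, if symbols with a zero entry are read as zero. Hence the rank is at most $\dim\cM_p+(p-1)/2=(p^2+23)/24$.
\end{proof}

Most of these classes are invisible to the Dirac operator.

\begin{Corollary}\label{cor:index}
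Let $\kappa\ge1$. For all sufficiently large primes $p$ there are
\begin{enumerate}[\rm(a)]\itemsep=0pt
\item a compact spin $4$-manifold $W$ over $\sB G$ whose boundary is a union of lens spaces $L(a,b)$, such that the Atiyah--Patodi--Singer index of the Dirac operator twisted by any character of $G$ vanishes, but no positive multiple of $\partial W$ bounds a $\kappa$-bordism;
\item a smooth $G$-action with isolated fixed points on a closed spin $4$-manifold, whose equivariant Dirac index vanishes, but which preserves no metric with $\Sc\ge1/\kappa$ and $\Ric\ge-\kappa$, and no metric with $\Ric\ge0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Each $L(a,b)$ has a unique spin structure, and $\Omega_3^{\rm Spin}(\sB G)$ is finite. So a multiple of any union of lens spaces bounds a spin manifold $W$ over $\sB G$. By the index theorem \cite{APS}, the $p-1$ differences between the twisted indices and the untwisted index depend only on $\partial W$. They define $p-1$ rational linear forms on formal sums of lens spaces. Take $K=K(\kappa^2)$. For large $p$ we have $\dim\cM_p(K)>p-1$ by \eqref{dim}. Hence there is $W$ for which these differences vanish while the symbol of $\partial W$ in $\cM_p(K)$ does not. After taking two copies of $W$ and adding suitably oriented K3 surfaces, all indices vanish. Now (a) follows from Theorem~\ref{thm:rank}.

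For (b), glue $4$-balls with linear actions to the $G$-covering of $W$. The balls carry invariant metrics of positive scalar curvature with round product boundary, so they do not contribute to the index. The symbols of the fixed points have non-zero sum in $\cM_p(K)$. We apply Theorem~\ref{thm:main} and Remark~\ref{rem:ricci} to the components which contain fixed points.
\end{proof}

\section{A conjecture}

We expect that the Ricci bound can be removed.

\begin{Conjecture}[modular symbols are positive scalar curvature invariants]\label{conj}
There is an absolute constant $K$ with the following property. If $\bigsqcup_sL(a_s,b_s)$ bounds a compact oriented $4$-manifold over $\sB\Z/p$ with positive scalar curvature and product boundary, then $\sum_s[a_s,b_s]=0$ in $\cM_p(K)$.
\end{Conjecture}

\begin{Remark}\quad
\begin{enumerate}[(a)]\itemsep=0pt
\item The Ricci bound enters our proof through the volume and packing estimates \eqref{BG} and Proposition~\ref{prop:cut}(b), and through Proposition~\ref{prop:nss}. Positive scalar curvature alone does not imply the packing estimates, as connected sums show. One would have to modify the bordism first.
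\item Corollary~\ref{cor:index} gives an unconditional alternative. Either some union of lens spaces bounds a spin manifold with vanishing twisted indices but bounds no manifold of positive scalar curvature over $\sB G$. Or all these unions do bound with positive scalar curvature, but no single $\kappa$ suffices for them.
\end{enumerate}
\end{Remark}

\end{document}
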